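\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[a4paper]{typearea}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{conditiona}{Condition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\Asl{\mathop{\mathsf{Asl}}\nolimits}
\def\d{{\mathrm{d}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bz}{\boldsymbol 0}
\newcommand{\bt}{\boldsymbol\tau}
\newcommand{\KG}{\mathcal K_G}
\newcommand{\Kr}{\mathcal K_r}

\begin{document}

\title[A short proof of the arcsine aging scheme]
{A short proof of the arcsine aging scheme for trap models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{82D30, 82C41, 60F17}
\keywords{Aging, trap model, clock process, stable subordinator, concentration}

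\begin{abstract}
  We give a short proof of the theorem of Ben Arous and \v Cern\'y which
  derives the stable limit of the clock process of a trap model, and aging,
  from four conditions on the graph and on the landscape. We first average
  over the landscape, so that the depths met by the walk become i.i.d., and
  then remove the average with one martingale inequality. We also show that
  the four conditions imply aging for the probability of being at the same
  site at two times, for which two further hypotheses had been assumed.
\end{abstract}

\maketitle

\section{Introduction}

We present in this article a simpler proof of the general aging theorem for
trap models, Theorem~1.2 of Ben Arous and \v Cern\'y \cite{BC08}. In a trap
model a particle follows a random walk on a graph and is held at each site $x$
for an exponential time whose mean $\tau_x$ is random and heavy tailed. The
time needed to make a given number of steps is called the \emph{clock
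process}. The theorem says that, under four conditions and in almost every
landscape $(\tau_x)$, the rescaled clock converges to a stable subordinator.
The model then ages according to the arcsine law.

We first recall the known approaches. The model goes back to Bouchaud
\cite{Bou92}. Aging was established for the Random Energy Model (REM) in
\cite{BBG03} and on $\mathbb Z^2$ in \cite{BCM06}. The abstract scheme of
\cite{BC08} came next, and its range of application to the REM was enlarged in
\cite{CG08}. That scheme works throughout in a fixed landscape. Gayrard
\cite{Gay12} gave different criteria, also in a fixed landscape, which rest on
a limit theorem of Durrett and Resnick for dependent sums. On $\mathbb Z^d$,
Fontes and Mathieu \cite{FM14} instead average over the landscape and reveal
the depths in the order in which the walk finds them. They assume a law of
large numbers for the range and slow variation of the tail of the return time.
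Under an extra assumption on intersections of two walks, their results hold in
probability with respect to the landscape. Mourrat \cite{Mou11} treats
asymmetric dynamics on $\mathbb Z^d$, $d\ge5$, by a related method, and
reaches an almost sure result through a variance estimate in the manner of
Bolthausen and Sznitman \cite{BS02}.

These last works are the closest to ours, and we borrow from them both the
averaged argument and the plan of removing the average by concentration. The
distinction between deep and shallow traps and the use of the arcsine law come
from \cite{BC08}. What we add is that the four conditions of \cite{BC08}
already supply everything this plan needs, on an arbitrary sequence of graphs.
This simplifies the proof in three ways.

1. The two conditions on random clouds of sites reduce to statements about the
walk alone: its range obeys a law of large numbers, and its Green's function
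is nearly constant outside a small deterministic set.

2. The law of the successive deep traps no longer has to be computed. In
\cite{BC08} it is extracted from a renewal equation for two competing clouds.
After averaging, the depths are i.i.d.\ by construction.

3. The fourth condition is used in \cite{BC08} for an exponential Chebyshev
bound on dyadic slices of the shallow traps. It turns out to be a Bernstein
condition for \emph{all} the functions of the landscape that we need. One
inequality thus gives the almost sure statement. The slicing, the separate
treatment of very deep traps and the intermediate Conditions 1--4 of
\cite{BC08} all disappear.

\medskip

We now fix the setting. Let $(\mathcal V_n,\mathcal E_n)$ be connected, locally
finite graphs, each with a marked vertex $\bz$. Let $Y_n$ be the simple random
walk on $\mathcal V_n$ and let $(e_i)_{i\ge0}$ be independent mean-one
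exponential variables, independent of $Y_n$. We write $\PP_x$ for their law
when $Y_n(0)=x$, and $\PP=\PP_{\bz}$. The landscapes
$\bt_n=(\tau_x)_{x\in\mathcal V_n}$, $\tau_x\ge0$, are independent of the
walks. The sequence $\bt=(\bt_n)$ has law $\mu$, with expectation $E_\mu$.
Thus probabilities under $\PP$ refer to a fixed landscape, and
$\overline\PP=\mu\otimes\PP$ is the averaged law. The clock process and the
trap model are
\begin{equation}
  S_n(u)=\sum_{i<\lfloor u\rfloor}e_i\tau_{Y_n(i)},\qquad
  X_n(s)=Y_n(j)\quad\text{for }S_n(j)\le s<S_n(j+1).
\end{equation}
We often drop the index $n$. For a set $A$ and a real $k\ge0$, let
$H(A)=\inf\{i\ge0:Y(i)\in A\}$ and
\begin{equation}
  G_k(x,y)=\EE_x\sum_{i<\lfloor k\rfloor}\one\{Y(i)=y\},\qquad
  G_A(x,y)=\EE_x\sum_{i<H(A)}\one\{Y(i)=y\}.
\end{equation}

Aging is measured by two-time functions. A step $i$ is a \emph{fresh entrance}
to $A$ if $Y(i)\in A$ and $Y(i)$ differs from the site of $A$ visited most
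recently before step $i$, if there is one. We set
\begin{equation}
  \begin{split}
    R^n_A(s,s')&=\PP\big[\text{no fresh entrance $i$ to $A$ has }
      S_n(i)\in(s,s']\big],\\
    R_n(s,s')&=\PP[X_n(s)=X_n(s')].
  \end{split}
\end{equation}
Their limits will be expressed through the generalised arcsine law
\begin{equation}
  \Asl_\alpha(v)=\frac{\sin\alpha\pi}{\pi}
  \int_0^v u^{\alpha-1}(1-u)^{-\alpha}\,\d u .
\end{equation}

The conditions involve a time scale $t=t(n)$, a depth scale $g=g(n)\to\infty$
and a density scale $\rho=\rho(n)\to0$. We put
\begin{equation}
  f=t/g,\qquad r=f/\rho,\qquad z_x=\tau_x/g .
\end{equation}
A \emph{Poisson cloud} of density $q$ is a random set containing each vertex
independently with probability $q$. The first condition concerns the
landscape.

\begin{conditiona}[\textbf A]
  For each $n$ the $\tau_x$ are i.i.d. There are $\alpha\in(0,1)$ and
  $C<\infty$ such that $\rho^{-1}\mu[z_x\ge u]\to u^{-\alpha}$ locally
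  uniformly in $u>0$, and $\mu[z_x\ge u]\le Cu^{-\alpha}\rho$ for all $u>0$
  and all $n$.
\end{conditiona}

In the next two, $a>0$ is arbitrary and $(A_n)$ is any sequence of Poisson
clouds of densities $a\rho(n)$ on a common probability space. The constants
$\KG,\Kr\in(0,\infty)$ do not depend on $a$.

\begin{conditiona}[\textbf B]
  Almost surely,
  $\sup_{x\in A_n}\big|f^{-1}G_{A_n\setminus\{x\}}(x,x)-\KG\big|\to0$.
\end{conditiona}

\begin{conditiona}[\textbf C]
  For every $s>0$, almost surely,
  \begin{equation}
    \sup_{x\in A_n\cup\{\bz\}}
    \Big|\EE_x\big[e^{-sH(A_n\setminus\{x\})/r}\big]
    -\frac{\Kr a}{s+\Kr a}\Big|\to0 .
  \end{equation}
\end{conditiona}

The last one is an exponential moment bound for the Green's function.

\begin{conditiona}[\textbf D]
  There are $\mathcal K_s<\infty$ and $\lambda_n>0$ such that
  $\sum_n e^{-c\lambda_nf(n)}<\infty$ for every $c>0$ and, for every $m>0$ and
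  all large $n$,
  \begin{equation}
    \sum_{x\in\mathcal V_n}\big(e^{\lambda_nG_{mr}(\bz,x)}-1\big)
    \le\mathcal K_s\lambda_n mr .
  \end{equation}
\end{conditiona}

Let $V_n(u)=S_n(ur)/t$ be the rescaled clock, and let $V$ be the
$\alpha$-stable subordinator with
\begin{equation}
  \label{e:V}
  \EE e^{-sV(u)}=\exp\big\{-u\,\Kr\,\Gamma(1+\alpha)\Gamma(1-\alpha)
    (\KG s)^\alpha\big\}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2]{BC08}}]
  \label{t:main}
  Under Conditions (A)--(D) the following holds for $\mu$-a.e.\ $\bt$.

  (i) For every $T>0$, $V_n$ converges in law to $V$ in $D([0,T])$ with
  Skorokhod's $M_1$ topology. If $\KG f(n)\to1$, it also converges in the
  $J_1$ topology.

  (ii) Let $T_\varepsilon^M=\{x:\varepsilon\le z_x<M\}$. For every $\theta>0$,
  \begin{equation}
    \lim_{\substack{\varepsilon\to0\\M\to\infty}}\lim_{n\to\infty}
    R^n_{T_\varepsilon^M}\big(t,(1+\theta)t\big)
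    =\Asl_\alpha\Big(\frac1{1+\theta}\Big).
  \end{equation}
\end{theorem}

The statement in \cite{BC08} does not specify which Skorokhod topology is
meant. Its tightness argument is the one for $M_1$, and the failure of $J_1$
convergence on $\mathbb Z^d$ is noted in \cite{BC07}. We check at the end of
the paper that (i) gives $J_1$ convergence in every case where it is true.

To treat $R_n$, two more hypotheses (Conditions 5 and 6) are imposed in
\cite{BC08} and verified model by model. They can be dropped.

\begin{theorem}
  \label{t:R}
  Under Conditions (A)--(D), for $\mu$-a.e.\ $\bt$ and every $\theta>0$,
  \begin{equation}
    \lim_{n\to\infty}R_n\big(t,(1+\theta)t\big)
    =\Asl_\alpha\Big(\frac1{1+\theta}\Big).
  \end{equation}
\end{theorem}

Theorem~\ref{t:main} is proved in Sections~\ref{s:mech} and~\ref{s:poisson},
and Theorem~\ref{t:R} in Section~\ref{s:R}. No result of \cite{BC08} is used.
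We do not revisit the criterion for dependent landscapes given in Theorem~2.1
of that paper.

\section{A Poisson mechanism for aging}
\label{s:mech}

In this section we state one Poisson limit theorem for the traps met by the
walk, and deduce Theorem~\ref{t:main} from it.

Given $\varepsilon>0$, a site $x$ is \emph{deep} if $z_x\ge\varepsilon$ and
\emph{shallow} otherwise. Write $H(x)=H(\{x\})$. For an integer $d\ge1$, the
\emph{window} of a visited site $x$ consists of the steps $H(x)\le i<H(x)+d$.
We record when $x$ is found and its local time during the window:
\begin{equation}
  h_x=\frac{H(x)}r,\qquad
  \ell_x=\frac1f\sum_{i=H(x)}^{H(x)+d-1}e_i\one\{Y(i)=x\}.
\end{equation}
Since $t=gf$, the visits to $x$ during its window contribute exactly
$z_x\ell_x$ to $V_n$. Let $\Pi_n$ be the point process of the triples
$(h_x,z_x,\ell_x)$, over all visited sites with $z_x>0$. We use the vague
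topology on $[0,\infty)\times(0,\infty]\times[0,\infty]$, in which the
\emph{boxes} $[0,m]\times[\varepsilon,\infty]\times[0,\infty]$ are compact. Let
$\Pi$ be the Poisson process with intensity
\begin{equation}
  \Kr\,\d u\cdot\alpha z^{-1-\alpha}\,\d z\cdot\KG^{-1}e^{-\ell/\KG}\,\d\ell .
\end{equation}

This description leaves out late returns to deep traps and the time spent in
shallow ones. We therefore define
\begin{align}
  L_n(\varepsilon,m)&=\{Y(i)=x\text{ for some deep $x$ and some }
    H(x)+d\le i\le mr\},\\
  W_n(\varepsilon,m)&=\frac1f\sum_{i<\lfloor mr\rfloor}
    e_iz_{Y(i)}\one\{z_{Y(i)}<\varepsilon\}.
\end{align}

\begin{proposition}
  \label{p:poisson}
  Assume (A)--(D). There are integers $d=d(n)=o(r)$, with $d=1$ if
  $\KG f\to1$, such that for $\mu$-a.e.\ $\bt$:

  (a) $\Pi_n$ converges in law to $\Pi$ under $\PP$;

  (b) $\PP[L_n(\varepsilon,m)]\to0$ for all $\varepsilon,m>0$;

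  (c) $\lim_{\varepsilon\to0}\limsup_n\EE W_n(\varepsilon,m)=0$ for all $m>0$.
\end{proposition}

We prove the proposition in the next section, and first show how it is used.

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Fix $\bt$ satisfying (a)--(c). We realise $V(v)$ as the sum of $z\ell$ over
  the atoms $(u,z,\ell)$ of $\Pi$ with $u\le v$. This agrees with \eqref{e:V},
  because the Laplace exponent of the sum is
  \begin{equation}
    \Kr\int_0^\infty\frac{s\KG z}{1+s\KG z}\,\alpha z^{-1-\alpha}\,\d z
    =\Kr\,\Gamma(1+\alpha)\Gamma(1-\alpha)(\KG s)^\alpha .
  \end{equation}
  By Skorokhod's representation theorem we may assume that $\Pi_n\to\Pi$ a.s.;
  each pair $(Y_n,(e_i))$ is then sampled conditionally on $\Pi_n$. Vague
  convergence means convergence of the atoms in any box whose boundary carries
  no atom of the limit \cite[Proposition~3.13]{Res87}. So to each atom
  $p=(u,z,\ell)$ of $\Pi$ there correspond sites $x_n(p)$ whose triples tend
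  to $p$. For large $n$ the finitely many atoms in a given box correspond
  bijectively to the deep traps with $h_x\le m$. The windows of these traps
  are eventually disjoint, since the atoms have distinct first coordinates and
  $d/r\to0$.

  We claim that for every $v>0$ and every atom $p=(u,z,\ell)$, with
  $x=x_n(p)$,
  \begin{equation}
    \label{e:key}
    V_n(v)\to V(v),\qquad V_n(h_x)\to V(u-),\qquad V_n(h_x+d/r)\to V(u)
  \end{equation}
  in probability. Let $V_n^\varepsilon$ and $V^\varepsilon$ be the
  contributions of depths at least $\varepsilon$. Outside
  $L_n(\varepsilon,m)$, we have
  \begin{equation}
    \label{e:deepclock}
    V_n^\varepsilon(w)=\sum_{y\text{ deep},\ h_y<w}z_y\ell_y
  \end{equation}
  for every $w\le m$ that lies in no interval $(h_y,h_y+d/r)$ with $y$ deep.
  Together with (b), this gives \eqref{e:key} for $V_n^\varepsilon$ and
  $V^\varepsilon$, provided $z>\varepsilon$ and $u,v<m$. On $[0,m]$ we have
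  \begin{equation}
    \label{e:rest}
    0\le V_n-V_n^\varepsilon\le W_n(\varepsilon,m),\qquad
    0\le V-V^\varepsilon\le V(m)-V^\varepsilon(m).
  \end{equation}
  By (c) both bounds become negligible as $\varepsilon\to0$. As $m$ is
  arbitrary, \eqref{e:key} follows.

  (i) For monotone functions, $M_1$ convergence on $[0,T]$ is equivalent to
  pointwise convergence on a dense set containing $0$ and $T$
  \cite[Corollary~12.5.1]{Whi02}. The first limit in \eqref{e:key} therefore
  gives the $M_1$ statement. If $d=1$, then outside $L_n(\varepsilon,m)$ each
  deep trap produces a single jump of $V_n^\varepsilon$ on $[0,m]$. The times
  and sizes of these jumps converge, so $V_n^\varepsilon\to V^\varepsilon$ in
  $J_1$, and \eqref{e:rest} gives the $J_1$ statement.

  (ii) We use the arcsine law in the following form \cite[Chapter~III]{Ber96}.
  Each fixed $s>0$ lies a.s.\ in the open \emph{gap} $(V(u-),V(u))$ of a
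  unique atom $p(s)$, and
  \begin{equation}
    \label{e:asl}
    \PP[p(1)=p(1+\theta)]=\Asl_\alpha\big(1/(1+\theta)\big).
  \end{equation}
  For large $m$, with probability close to one $V(m)>1+\theta$, and then by
  \eqref{e:key} only the first $mr$ steps matter. When $L_n(\varepsilon,m)$
  fails and the windows are disjoint, the fresh entrances to
  $T_\varepsilon^M$ among these steps are exactly the first visits to its
  sites. The second limit in \eqref{e:key} now yields
  \begin{equation}
    \lim_{n\to\infty}R^n_{T_\varepsilon^M}\big(t,(1+\theta)t\big)
    =\PP\big[\text{no atom with }\varepsilon\le z<M
      \text{ has }V(u-)\in(1,1+\theta]\big].
  \end{equation}
  As $\varepsilon\downarrow0$ and $M\uparrow\infty$, the event on the right
  decreases to the event that no gap begins in $(1,1+\theta]$. This is
  $\{p(1)=p(1+\theta)\}$, and \eqref{e:asl} completes the proof.
\end{proof}

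\section{The Poisson limit for the deep traps}
\label{s:poisson}

We study first the walk alone, then the walk in the averaged landscape, and
finally the fluctuations due to the landscape.

\subsection{Potential theory on the graph}

We need two elementary inequalities. Let $k$ be an integer and $B\not\ni x$ a
set with $G_B(x,x)<\infty$. The expected number of visits to $x$ is largest
when the walk starts at $x$. The Markov property at step $k$, and at step
$H(B)$, thus gives
\[
  G_B\le G_k+\PP_x[H(B)>k]\,G_B,\qquad G_k\le G_B+\PP_x[H(B)\le k]\,G_k,
\]
with all Green's functions taken at $(x,x)$. Hence
\begin{equation}
  \label{e:sandwich}
  G_B(x,x)\,\PP_x[H(B)\le k]\le G_k(x,x)\le\frac{G_B(x,x)}{\PP_x[H(B)>k]} .
\end{equation}
Next, let $0\le j\le mr$ be an integer. Stopping at the first visit to $x$ from
step $j$ on, as in \cite[Section~3]{FM14}, we get
\begin{equation}
  \label{e:hit}
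  \PP_y[Y(i)=x\text{ for some }j\le i\le mr]
  \le\frac{G_{(m+1)r}(y,x)-G_j(y,x)}{G_r(x,x)} .
\end{equation}

\begin{lemma}
  \label{l:walk}
  Assume (A)--(C).

  (i) For every $u>0$, $\rho\,|\{x:h_x\le u\}|\to\Kr u$ in $\PP$-probability.

  (ii) There are integers $d$ as in Proposition~\ref{p:poisson} and
  deterministic sets $\mathcal B_n$ with $\rho|\mathcal B_n|\to0$ such that,
  uniformly in $x\notin\mathcal B_n$, the law of $\ell_x$ under $\PP_x$ tends
  to the exponential law with mean $\KG$, and
  $\PP_x[Y(i)=x\text{ for some }d\le i\le mr]\to0$ for every $m$.

  (iii) For every $\varepsilon>0$, $\mu$-a.s.\ for all large $n$, every deep
  site satisfies $G_r(x,x)\ge\KG f/2$.
\end{lemma}

\begin{proof}
  By the continuity theorem for Laplace transforms, (C) says that a.s.
  \begin{equation}
    \label{e:C}
    \PP_x[H(A_n\setminus\{x\})>ur]\to e^{-\Kr au}
    \qquad\text{uniformly in }x\in A_n\cup\{\bz\}.
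  \end{equation}
  These hitting times are at least $1$, so in particular $r\to\infty$.

  (i) Let $N=|\{x\ne\bz:h_x\le u\}|$. Averaging \eqref{e:C} at $x=\bz$ over
  the cloud gives $\EE(1-a\rho)^N\to e^{-\Kr au}$ for all $a>0$. For $a'>a$ and
  large $n$ we have $e^{-a'\rho}\le1-a\rho\le e^{-a\rho}$. So the Laplace
  transform of $\rho N$ converges to that of the constant $\Kr u$.

  (ii) Insert (B) and \eqref{e:C} in \eqref{e:sandwich}, with
  $B=A_n\setminus\{x\}$. Almost surely, uniformly in $x\in A_n$,
  \begin{equation}
    \label{e:G}
    \KG(1-e^{-\Kr au})-o(1)\le f^{-1}G_{ur}(x,x)\le\KG e^{\Kr au}+o(1).
  \end{equation}
  Fix $u,\eta>0$. If $a$ is large, the cloud eventually avoids the
  deterministic set where $f^{-1}G_{ur}(x,x)<\KG-\eta$. If $a$ is small, it
  eventually avoids the set where $f^{-1}G_{ur}(x,x)>\KG+\eta$. But a cloud
  avoids a set $B$ with probability at most $e^{-a\rho|B|}$, so both sets have
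  size $o(1/\rho)$. Letting $\delta_n\to0$ slowly enough, and using
  monotonicity in $u$, we find sets $\mathcal B_n$ with
  $\rho|\mathcal B_n|\to0$ such that
  \begin{equation}
    \label{e:flat}
    f^{-1}G_{ur}(x,x)\to\KG\qquad\text{uniformly in }x\notin\mathcal B_n
    \text{ and }u\in[\delta_n^2,\delta_n^{-1}].
  \end{equation}
  Take $d=\lceil\delta_nr\rceil$. The claim on returns follows from
  \eqref{e:hit} and \eqref{e:flat}. For the law of $\ell_x$ we use Kac's
  moment method \cite{DK57}. Integrating out the $e_i$ gives
  \begin{equation}
    \label{e:kac}
    \EE_x(f\ell_x)^j=j!\sum_{0\le i_1\le\dots\le i_j<d}
    \PP_x[Y(i_1)=\dots=Y(i_j)=x].
  \end{equation}
  By the Markov property the sum lies between $G_{d/j}(x,x)^j$ and
  $G_d(x,x)^j$. So $\EE_x\ell_x^j\to j!\,\KG^j$, and these moments determine
  the exponential law. If $\KG f\to1$ we may take $d=1$ instead, because then
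  $\ell_x=e_0/f$ and $f^{-1}G_1(x,x)=f^{-1}\to\KG$.

  (iii) The deep sites form a Poisson cloud of density at most
  $C\varepsilon^{-\alpha}\rho$. Add sites independently to obtain a cloud of
  density $a\rho$, with $a$ so large that $e^{-\Kr a}<1/2$, and apply the lower
  bound in \eqref{e:G} with $u=1$.
\end{proof}

\subsection{The averaged landscape}

The following argument adapts those of \cite{FM14,Mou11}.

\begin{lemma}
  \label{l:averaged}
  Assume (A)--(C). Under $\overline\PP$, $\Pi_n$ converges in law to $\Pi$,
  and $\overline\PP[L_n(\varepsilon,m)]\to0$ for all $\varepsilon,m>0$.
\end{lemma}

\begin{proof}
  List the distinct visited sites $x_1,x_2,\dots$ in order of discovery. Under
  $\overline\PP$ the depths $Z_j=z_{x_j}$ are i.i.d.\ and independent of
  $(Y,(e_i))$. If the list is finite, we extend $(Z_j)$ by independent copies.
  By Lemma~\ref{l:walk}(i), with probability tending to one these copies play
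  no role below.

  Fix $\varepsilon$, let $J_1<J_2<\cdots$ be the indices with
  $Z_j\ge\varepsilon$, and put $y_k=x_{J_k}$. The increments of $(J_k)$ are
  i.i.d.\ geometric and independent of the i.i.d.\ marks $Z_{J_k}$. By (A),
  the sequence $(\rho J_k/\Kr,Z_{J_k})_{k\ge1}$ therefore converges in law to
  the first two coordinates of the atoms of $\Pi$ with $z\ge\varepsilon$,
  listed in order of time. Lemma~\ref{l:walk}(i) and monotonicity give
  \begin{equation}
    \label{e:times}
    h_{y_k}-\rho J_k/\Kr\to0\qquad\text{in probability.}
  \end{equation}
  Consequently, with probability tending to one, the window of $y_k$ ends
  before $H(y_{k+1})$. Also $y_k\notin\mathcal B_n$ with probability tending
  to one, since $\mathcal B_n$ contains a deep site with probability at most
  $C\varepsilon^{-\alpha}\rho|\mathcal B_n|$.

  Now condition on the whole sequence $(Z_j)$. This does not change the law of
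  the walk, and it makes each $H(y_k)$ a stopping time. Apply the strong
  Markov property and Lemma~\ref{l:walk}(ii) at $H(y_1),H(y_2),\dots$ in turn.
  We find that $\ell_{y_1},\ell_{y_2},\dots$ are asymptotically independent
  exponentials of mean $\KG$, independent of $(Z_j)$. We also find that each
  $y_k$ has a late return before step $mr$ with probability $o(1)$. By
  \eqref{e:times} the number of $k$ with $h_{y_k}\le m$ is tight, and both
  claims follow.
\end{proof}

\subsection{Concentration in the landscape}

This is the only place where (D) is used. The proof is the usual derivation of
Bernstein's inequality for martingales, see \cite{Fre75}. For a landscape
$z=(z_y)_{y\in\mathcal V_n}$, let $z^x$ be obtained by setting $z_x$ to zero.

\begin{lemma}
  \label{l:conc}
  Assume (A) and (D). Let each $F_n$ be a bounded measurable function of $z$,
  and suppose that there are constants $K,m$ such that, for all large $n$ and
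  all $x$ and $z$,
  \begin{equation}
    \label{e:influence}
    |F_n(z)-F_n(z^x)|\le K\,(z_x\wedge1)\,f^{-1}G_{mr}(\bz,x).
  \end{equation}
  Then $F_n-E_\mu F_n\to0$ $\mu$-a.s.
\end{lemma}

\begin{proof}
  Enumerate $\mathcal V_n$ as $1,2,\dots$, let
  $\mathcal F_x=\sigma(z_1,\dots,z_x)$, and put
  $\Delta_x=E_\mu[F_n(z)-F_n(z^x)\,|\,\mathcal F_x]$. As $F_n(z^x)$ does not
  depend on $z_x$, the increments of the martingale
  $E_\mu[F_n\,|\,\mathcal F_x]$ are
  $D_x=\Delta_x-E_\mu[\Delta_x\,|\,\mathcal F_{x-1}]$.

  Let $0<\eta\le1$ and $\beta=\pm\eta\lambda_nf/K$. By \eqref{e:influence},
  $|\beta\Delta_x|\le b\gamma$, where $b=\eta(z_x\wedge1)\le1$ and
  $\gamma=\lambda_nG_{mr}(\bz,x)$. The exponential series shows that
  $e^w-1-w\le b^2(e^\gamma-1)$ whenever $|w|\le b\gamma$. By (A),
  $E_\mu b^2\le\eta^2E_\mu[z_x\wedge1]\le\eta^2C\rho/(1-\alpha)$. Using
  $\log v\le v-1$, we obtain
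  \begin{equation}
    \log E_\mu\big[e^{\beta D_x}\big|\mathcal F_{x-1}\big]
    \le E_\mu\big[e^{\beta\Delta_x}-1-\beta\Delta_x\big|\mathcal F_{x-1}\big]
    \le\frac{\eta^2C\rho}{1-\alpha}\big(e^{\lambda_nG_{mr}(\bz,x)}-1\big).
  \end{equation}
  Sum over $x$, using Fatou's lemma if $\mathcal V_n$ is infinite. Since
  $\rho r=f$, Condition (D) gives
  $\log E_\mu e^{\beta(F_n-E_\mu F_n)}\le c\eta^2\lambda_nf$ with
  $c=C\mathcal K_sm/(1-\alpha)$. Therefore
  \begin{equation}
    \mu\big[|F_n-E_\mu F_n|>\delta\big]
    \le2\exp\big\{-(\eta\delta/K-c\eta^2)\lambda_nf\big\}.
  \end{equation}
  For $\eta<\delta/(cK)$ this is summable by (D), and the Borel--Cantelli lemma
  applies.
\end{proof}

\subsection{Proof of Proposition~\ref{p:poisson}}

By monotonicity it is enough to consider integer values of $m$ and
$1/\varepsilon$.

For (c), apply Lemma~\ref{l:conc} with $K=1$ to
\begin{equation}
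  F_n=\EE W_n(\varepsilon,m)
  =\sum_xz_x\one\{z_x<\varepsilon\}f^{-1}G_{mr}(\bz,x).
\end{equation}
By (A), $E_\mu F_n\le(mr/f)\int_0^\varepsilon Cu^{-\alpha}\rho\,\d u
=Cm\varepsilon^{1-\alpha}/(1-\alpha)$, which proves (c).

For (a) and (b), let $\Phi_n$ be either the indicator of $L_n(\varepsilon,m)$
or $\exp(-\int\varphi\,\d\Pi_n)$, where $\varphi\ge0$ is continuous and
supported in the box with parameters $\varepsilon,m$. In both cases
$0\le\Phi_n\le1$, and setting $z_x$ to zero can change $\Phi_n$ only if
$z_x\ge\varepsilon$ and $h_x\le m$. Let $F_n(z)$ be the value of $\EE\Phi_n$
after the depths of all sites with $G_r(x,x)<\KG f/2$ have been set to zero.
These sites do not influence $F_n$. For any other site, \eqref{e:hit} with
$j=0$ gives
\begin{equation}
  |F_n(z)-F_n(z^x)|\le\one\{z_x\ge\varepsilon\}\,\PP[h_x\le m]
  \le\frac2{\varepsilon\KG}\,(z_x\wedge1)\,f^{-1}G_{(m+1)r}(\bz,x).
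\end{equation}
So Lemma~\ref{l:conc} applies to $F_n$. By Lemma~\ref{l:walk}(iii), $\mu$-a.s.\
$F_n=\EE\Phi_n$ for all large $n$, and bounded convergence then gives
$E_\mu F_n-\overline\EE\Phi_n\to0$. Hence
\begin{equation}
  \EE\Phi_n-\overline\EE\Phi_n\to0\qquad\mu\text{-a.s.}
\end{equation}
Convergence in law of point processes is equivalent to convergence of their
Laplace functionals \cite[Proposition~3.19]{Res87}, and by separability
countably many functions $\varphi$ suffice. Thus (a) and (b) follow from
Lemma~\ref{l:averaged}. \qed

\section{Aging for the two-time function $R_n$}
\label{s:R}

We keep the coupling of Section~\ref{s:mech}. The only new ingredient is the
standard fact that $q_s(x)=\PP_x[X_n(st)=x]$ is non-increasing in $s$. Indeed,
$X_n$ is a Markov chain on $\{x:\tau_x>0\}$, killed if it explodes, and it is
reversible for $\pi(x)=\deg(x)\tau_x$. Its semigroup $(P_s)$ consists of
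self-adjoint contractions of $\ell^2(\pi)$, and
$\pi(x)q_s(x)=\|P_{st/2}\one_x\|^2$.

\begin{proof}[Proof of Theorem~\ref{t:R}]
  Distinct atoms correspond to distinct sites. By \eqref{e:asl} it therefore
  suffices to show that, for each fixed $s>0$,
  \begin{equation}
    \label{e:loc}
    \PP\big[X_n(st)=x_n(p(s))\big]\to1 .
  \end{equation}
  Fix $\varepsilon,\eta>0$. Let $\sigma_x=V_n(h_x)$, with $\sigma_x=\infty$ if
  $x$ is never visited, and let $\mathcal D$ be the set of deep traps with
  $\sigma_x\le s$. For $s'\ge s$, the strong Markov property gives
  \begin{equation}
    \PP[X_n(s't)\in\mathcal D]
    =\sum_{x\text{ deep}}\EE\big[\one\{\sigma_x\le s\}\,
      q_{s'-\sigma_x}(x)\big].
  \end{equation}
  This is non-increasing in $s'$, so
  \begin{equation}
    \label{e:average}
    \PP[X_n(st)\text{ is deep}]\ge
    \EE\Big[\frac1\eta\int_s^{s+\eta}\one\{X_n(s't)\in\mathcal D\}\,\d s'\Big].
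  \end{equation}

  Write $p(s)=(u,z,\ell)$ and $x=x_n(p(s))$. Let $E$ be the event that
  $z>\varepsilon$ and $s+\eta<V(u)$. By \eqref{e:key}, the interval
  $I_n=[V_n(h_x),V_n(h_x+d/r))$ converges to the gap of $p(s)$, whose length is
  $z\ell$. The rescaled time spent at $x$ during $I_n$ is $z_x\ell_x$, which
  also tends to $z\ell$. So the time spent away from $x$ during $I_n$ tends to
  zero, and on $E$ the average in \eqref{e:average} tends to $1$ in
  probability. Thus $\liminf_n\PP[X_n(st)\text{ is deep}]\ge\PP[E]$.

  On $E$, up to an event of vanishing probability, $s\in I_n$ and $x$ is the
  only deep trap visited during $I_n$. Here we use
  Proposition~\ref{p:poisson}(b) and the disjointness of the windows. The
  lower limit in \eqref{e:loc} is therefore at least $2\PP[E]-1$, and
  $\PP[E]\to1$ as $\varepsilon,\eta\to0$.
\end{proof}

\begin{remark}
  1. Reversibility is used only in this section. The proof of
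  Theorem~\ref{t:main} applies to any Markov chains $Y_n$ on countable state
  spaces that are independent of the landscape.

  2. The assumption $\KG f\to1$ is necessary for $J_1$ convergence. Since
  $G_r(x,x)\ge1$, \eqref{e:flat} gives $\liminf\KG f\ge1$. Suppose that
  $\KG f\ge c>1$ along a subsequence, and let $N$ be the number of visits to
  the first deep trap $y_1$ during its window. On
  $\{y_1\notin\mathcal B_n\}$, \eqref{e:flat} and \eqref{e:kac} show that,
  given the past, $N$ has mean $(1+o(1))\KG f$ and second moment at most
  $(2+o(1))(\KG f)^2$. By the Paley--Zygmund inequality there is $c'>0$ such
  that $N\ge\max(2,c'f)$ with probability bounded away from zero. In that case
  the first $\lfloor N/2\rfloor$ visits and the remaining ones each raise $V_n$
  by an amount of order one, within a time $d/r\to0$. This rules out $J_1$
  tightness under $\overline\PP$, and hence $J_1$ convergence for a.e.\ $\bt$.
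\end{remark}

\end{document}
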